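\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ccE}{\mathscr{E}}

\begin{document}
\title[The algebraic characterization of B-splines]{A short proof of the algebraic characterization of B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping that sends knots $a_0<\cdots<a_k$ to their B-spline has three
algebraic properties: (1) its values are locally supported; (2) after the
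insertion of a knot, the old B-spline lies in the span of the two new ones;
(3) it commutes with translations and dilations. Kamont and Passenbrunner
determined to what extent (1)--(3) single out B-splines and their derivatives
among families of compactly supported distributions.

We give a short, self-contained proof of both of their main theorems. It rests
on two dimension counts and does not use the classification of totally
refinable distributions.
\end{abstract}

\maketitle

\section{Introduction}

Let $t_0<\cdots<t_m$ be real numbers. For $m\geq1$, the B-spline of order $m$
with these knots is the function
\[
 N(t_0,\ldots,t_m;t)=(t_m-t_0)\sum_{j=0}^m
 \frac{(t_j-t)_+^{m-1}}{\prod_{i\neq j}(t_j-t_i)},
\]
and for $m=0$ it is the Dirac measure $N(t_0)=\delta_{t_0}$. Writing $D$ for the
distributional derivative, we have the following classical properties, see
e.g.\ \cite[Chapter~4]{Schumaker}.
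\begin{enumerate}[({B}1)]
\item $N(t_0,\ldots,t_m)$ has support $[t_0,t_m]$ and positive integral.
\item $D^mN(t_0,\ldots,t_m)$ is a linear combination of
 $\delta_{t_0},\ldots,\delta_{t_m}$.
\end{enumerate}
Moreover, B-splines can be refined by knot insertion, and they follow their
knots under translations and dilations.

Kamont and Passenbrunner \cite{KP} proved a converse. Any non-trivial family of
distributions, indexed by rational knot sequences, that is local, refinable and
invariant in this sense consists of multiples of B-splines or of their
derivatives. This holds for all knot sequences if the supports are wide enough,
and for an explicit class of knot sequences in general. No continuity is
assumed.

The proof in \cite{KP}, which is the only one we know of, starts from the
classification of totally refinable distributions by Sun and Zhang \cite{SZ}.
It continues with several inductions over shifted partitions and with the
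invertibility of a family of submatrices of a Toeplitz matrix. In this article
we obtain the same theorems without these tools. We use two observations about
a family $F(a_0,\ldots,a_k)$ as above.

Firstly, at most $k$ integer translates of $F(0,\ldots,k)$ are non-zero on
$(0,1)$, so some non-trivial combination of $k+1$ test functions annihilates
all of them. Mollifying shows that the $k$th derivative of every member of the
family is supported on its knots (Lemma~\ref{lem:knots}). This takes the place
of both the Sun--Zhang theorem and \cite[Proposition~4.1]{KP}. The argument is
short because it uses non-equidistant refinement from the start.

Secondly, the resulting point masses span, on any finite set of knots, all
measures on that set (Lemma~\ref{lem:span}). One choice of the set shows that
no member of the family vanishes, and another one gives the vanishing moments
that identify a B-spline. This takes the place of
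\cite[Lemmas~4.4 and~4.6, Theorem~4.7]{KP}.

Several ideas are retained from \cite{KP}. These are the passage to point masses
by differentiation, the use of a polynomial whose zero set is closed under
taking powers (cf.\ also Lawton, Lee and Shen \cite{LLS}), the support bound
obtained by inserting all integers, and the concluding Vandermonde argument.
The device behind Lemma~\ref{lem:span}, placing a small configuration at a knot
of a coarse equidistant partition, occurs in the proofs of
\cite[Lemmas~4.4 and~4.6]{KP}. Our Lemma~\ref{lem:outer} condenses the first
half of the proof of \cite[Lemma~5.2]{KP}, with a single knot insertion in
place of geometric partitions. Lemma~\ref{lem:knots} is in the spirit of the
classical description of finite-dimensional translation invariant spaces
\cite{AK}, and comparing degrees of homogeneity, as in
Proposition~\ref{prop:masses}, is familiar from the study of refinable splines,
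cf.\ \cite{DX}. No result of these papers is used below. We rely only on (B1),
(B2) and textbook facts about distributions.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:masses} we
reduce the problem to finitely supported measures. The theorem on narrow
supports is proved in Section~\ref{sec:narrow} and the one on wide supports in
Section~\ref{sec:wide}.

\section{Main results}\label{sec:main}

Fix an integer $k\geq1$ and put
\[
 P_k=\{a=(a_0,\ldots,a_k)\in\bQ^{k+1}: a_0<\cdots<a_k\}.
\]
We identify $a\in P_k$ with the set of its entries and write
$ha+y=(ha_0+y,\ldots,ha_k+y)$. Let $\ccE'(\bR)$ be the space of compactly
supported distributions. Scalars are complex, which covers the real case as
well.

Throughout the article, $F:P_k\to\ccE'(\bR)$ is a mapping that is not
identically zero and has the following properties for every $a\in P_k$.
\begin{enumerate}[(i)]
\item \emph{Support condition:} $\supp F(a)\subseteq[a_0,a_k]$.
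\item \emph{Span condition:} if $\alpha_0<\cdots<\alpha_{k+1}$ arises from $a$
 by inserting one new rational point of $(a_0,a_k)$, then
 \[
  F(a)\in\lin\{F(\alpha_0,\ldots,\alpha_k),F(\alpha_1,\ldots,\alpha_{k+1})\}.
 \]
\item \emph{Translation invariance:} $F(a+y)\in\lin\{F(a;\cdot-y)\}$ for
 $y\in\bQ$.
\item \emph{Dilation invariance:} $F(ha)\in\lin\{F(a;\cdot/h)\}$ for
 $h\in\bQ$, $h>0$.
\end{enumerate}

Set $e=(0,1,\ldots,k)$ and $\phi=F(e)$. We will see after
\eqref{eq:integer} that $\phi\neq0$. Let $[k_\ell,k_r]\subseteq[0,k]$ be the
smallest interval with integer endpoints that contains $\supp\phi$; it may be a
single point. The next two statements are Theorems~2.2 and~2.3 of \cite{KP}.

\begin{thm}[Wide Support]\label{thm:wide}
Assume that $k_\ell\leq2$ and $k_r\geq k-2$.

Then there is an integer $n\geq0$ such that for every $a\in P_k$,
\begin{equation}\label{eq:goal}
 F(a)=c_a\,D^nN(a_{k_\ell},\ldots,a_{k_r})
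 \qquad\text{with a constant } c_a\neq0.
\end{equation}
\end{thm}

The hypothesis on $k_\ell$ and $k_r$ cannot be omitted, see
\cite[Example~2.5]{KP}. For the general case, let $P_{k,e}$ be the set of
positive rational multiples of those integer tuples $a\in P_k$ whose first
$k_\ell$ and last $k-k_r$ gaps have length one, that is,
\begin{equation}\label{eq:Pke}
 a_{k_\ell}=a_0+k_\ell,\qquad a_{k_r}=a_k-k+k_r.
\end{equation}

\begin{thm}[Narrow Support]\label{thm:narrow}
Whatever the values of $k_\ell$ and $k_r$, there is an integer $n\geq0$ such
that \eqref{eq:goal} holds for every $a\in P_{k,e}$.
\end{thm}

\section{Reduction to point masses}\label{sec:masses}

\subsection{Refinement.}
By (iii) and (iv), applied to an affine map and to its inverse, for $a\in P_k$
and rational $y$ and $h>0$ we have
\begin{equation}\label{eq:affine}
 F(ha+y)=c\,F\big(a;(\cdot-y)/h\big)\qquad\text{for some }c\neq0.
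\end{equation}
A \emph{window} of a finite set $X\subset\bQ$ is a tuple of $k+1$ consecutive
points of $X$.

\begin{lem}\label{lem:refine}
If $X\subset\bQ$ is finite and contains the entries of $a\in P_k$, then $F(a)$
is a linear combination of the distributions $F(b)$, where $b$ runs through the
windows of $X$.
\end{lem}
\begin{proof}
Use induction on the number of points of $X\setminus a$ in $[a_0,a_k]$. If
there are none, $a$ is a window. Otherwise insert one of them by (ii). For both
resulting tuples that number is smaller.
\end{proof}

In particular, if $a$ has integer entries, inserting all integers in
$[a_0,a_k]$ gives coefficients $(c_j)$ with
\begin{equation}\label{eq:integer}
 F(a)=\sum_{j=a_0}^{a_k-k}c_j\,\phi(\cdot-j).
\end{equation}
Every element of $P_k$ is a dilate of an integer tuple. Since $F$ is not
identically zero, it follows that $\phi\neq0$.

\subsection{The $k$th derivative of $F$.}

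\begin{lem}\label{lem:knots}
For every $a\in P_k$ we have $\supp D^kF(a)\subseteq\{a_0,\ldots,a_k\}$.
\end{lem}
\begin{proof}
Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$. Since $k$ homogeneous linear
equations in $k+1$ unknowns have a non-trivial solution, there are
$\gamma_0,\ldots,\gamma_k$, not all zero, such that
$\eta=\sum_{i=0}^k\gamma_iD^i\rho$ satisfies
\begin{equation}\label{eq:eta}
 \langle F(e-j),\eta\rangle=0,\qquad j=0,\ldots,k-1.
\end{equation}
Let $d\leq k$ be the first index with $\gamma_d\neq0$, and normalize
$\gamma_d=1$. Then $\eta=D^d\psi$, where
$\psi=\sum_{i=d}^k\gamma_iD^{i-d}\rho$ has integral $1$.

Let $b\in P_k$ have no entry in $[-k,k]$, and consider a window $v$ of
$b\cup\{-k,\ldots,k\}$. If $v$ contains both $0$ and $1$, it is one of the
tuples in \eqref{eq:eta}. Otherwise $[v_0,v_k]$ does not meet $(0,1)$. In both
cases $\langle F(v),\eta\rangle=0$, so Lemma~\ref{lem:refine} gives
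\begin{equation}\label{eq:far}
 \langle D^dF(b),\psi\rangle=(-1)^d\langle F(b),\eta\rangle=0.
\end{equation}

Now fix $a\in P_k$ and, for rational $h>0$, consider the mollification
\[
 T_h(y)=\big\langle D^dF(a),\,h^{-1}\psi\big((\cdot-y)/h\big)\big\rangle,
 \qquad y\in\bR.
\]
If $y$ is rational and $\dist(y,a)>kh$, then $b=(a-y)/h$ has no entry in
$[-k,k]$, so $T_h(y)=0$ by \eqref{eq:affine} and \eqref{eq:far}. Being
continuous, $T_h$ vanishes at all real $y$ with $\dist(y,a)>kh$. As $h\to0$,
the functions $T_h$ converge to $D^dF(a)$ in the sense of distributions. Hence
$D^dF(a)$, and with it $D^kF(a)$, vanishes on $\bR\setminus a$.
\end{proof}

If $T\in\ccE'(\bR)$ and $DT$ vanishes on an open half-line, then $T$ is
constant there, and so it vanishes there too. Consequently, $D$ is injective on
$\ccE'(\bR)$ and preserves the convex hull of the support. Recall also that a
distribution with finite support is, in a unique way, a finite linear
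combination of Dirac measures and their derivatives.

\begin{prop}\label{prop:masses}
There is an integer $s\geq0$ such that for every $a\in P_k$,
\[
 D^kF(a)=D^s\mu_a\qquad\text{with }
 \mu_a\in\lin\{\delta_{a_0},\ldots,\delta_{a_k}\}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:knots}, the non-zero distribution $T=D^k\phi$ is a finite sum
$\sum_{i\geq0}\sum_{j=0}^k\beta_{ij}D^i\delta_j$. Put
$g_i(w)=\sum_j\beta_{ij}w^j$. Differentiating \eqref{eq:integer} for $a=2e$ and
using \eqref{eq:affine}, we get $T(\cdot/2)=\sum_{j=0}^kc_jT(\cdot-j)$ for some
coefficients $(c_j)$. Since $(D^i\delta_j)(\cdot/2)=2^{i+1}D^i\delta_{2j}$,
this means that
\[
 2^{i+1}g_i(w^2)=g_i(w)\sum_{j=0}^kc_jw^j,\qquad i\geq0.
\]
If $g_i\neq0$, the leading coefficient of $\sum_jc_jw^j$ must be $2^{i+1}$.
Thus $g_i\neq0$ for exactly one index $i=s$. By \eqref{eq:integer} and
\eqref{eq:affine}, each $D^kF(a)$ is then a finite linear combination of
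distributions $D^s\delta_x$, and by Lemma~\ref{lem:knots} only points $x\in a$
occur.
\end{proof}

We write $\mu_a(x)$ for the mass of $\mu_a$ at the point $x$. Applying $D^k$ to
the relations (ii)--(iv) and cancelling the injective operator $D^s$, we see
that $a\mapsto\mu_a$ satisfies (i)--(iv). Hence \eqref{eq:affine},
Lemma~\ref{lem:refine} and \eqref{eq:integer} hold with $\mu_a$ and $\mu_e$ in
place of $F(a)$ and $\phi$. The supports of $\mu_a$ and $F(a)$ have the same
convex hull. In particular, $k_\ell$ and $k_r$ are the first and the last point
at which $\mu_e$ has non-zero mass, and \eqref{eq:integer} gives
\begin{equation}\label{eq:support}
 \supp\mu_a\subseteq[a_0+k_\ell,\;a_k-k+k_r]
 \qquad\text{for integer tuples }a\in P_k.
\end{equation}

\section{Vanishing moments and the proof of Theorem~\ref{thm:narrow}}
\label{sec:narrow}

\begin{lem}\label{lem:span}
Let $J\subset\bQ$ be finite and non-empty. Let $X$ consist of $J$, of $k$
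rational points to the left of $J$, and of $k$ rational points to the right
of $J$.

Then the vectors $(\mu_b(x))_{x\in J}$, where $b$ runs through the $|J|+k$
windows of $X$, span $\bC^J$.
\end{lem}
\begin{proof}
Fix $y\in J$ and an integer $H>\max X-\min X$, and put $a=y+H(e-k_\ell)$. Then
$\mu_a(y)\neq0$, because $\mu_e(k_\ell)\neq0$. All entries of $a$ other than
$y$ lie outside $[\min X,\max X]$. So $(\mu_a(x))_{x\in J}$ is a non-zero
multiple of the unit vector at $y$.

By Lemma~\ref{lem:refine}, $\mu_a$ is a linear combination of the measures
$\mu_b$, where $b$ is a window of $X\cup a$. A window that misses $J$
contributes no mass to $J$. A window that meets $J$ is a window of $X$, since
$X$ has $k$ points on either side of $J$. Hence the span in question contains
every unit vector.
\end{proof}

\begin{cor}\label{cor:nonzero}
For every $a\in P_k$ we have $\mu_a\neq0$.
\end{cor}
\begin{proof}
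Let $J$ be the union of $k+1$ rational translates of $a$ with pairwise disjoint
convex hulls, and choose $X$ as in Lemma~\ref{lem:span}. Each of these
translates is a window of $X$. If $\mu_a=0$, then at most $|J|-1$ of the
$|J|+k$ vectors in the lemma are non-zero, so they cannot span $\bC^J$.
\end{proof}

From now on, let $m=k_r-k_\ell$.

\begin{prop}\label{prop:moments}
Every $\mu_a$, $a\in P_k$, annihilates all polynomials of degree less than $m$.
\end{prop}
\begin{proof}
By \eqref{eq:affine} it suffices to consider integer tuples $a$. For these,
define the Laurent polynomial $p_a(w)=\sum_x\mu_a(x)w^x$. Equation
\eqref{eq:integer} reads
\begin{equation}\label{eq:divide}
 p_a(w)=p_e(w)\sum_{j=a_0}^{a_k-k}c_jw^j.
\end{equation}
Suppose that $p_e$ has a zero $\zeta\notin\{0,1\}$. Then $p_a(\zeta)=0$ for all
integer tuples $a$. The choice $a=re$ gives $p_e(\zeta^r)=0$ for all integers
$r\geq1$. As $p_e$ has finitely many zeros, $\zeta^q=1$ for some $q\geq2$, and
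so $p_e(1)=0$ as well.

Apply Lemma~\ref{lem:span} with $J=\{1\}$ and
$X=\{1\}\cup\{jq:j=1-k,\ldots,k\}$. It yields a window $b$ with
$\mu_b(1)\neq0$. All entries of $b$ except $1$ are multiples of $q$. Since
$p_b$ vanishes at $\zeta$ and at $1$ by \eqref{eq:divide}, we arrive at the
contradiction
\[
 0=p_b(\zeta)-p_b(1)=(\zeta-1)\,\mu_b(1).
\]

Thus $p_e$ has no zeros outside $\{0,1\}$. Its lowest and highest terms have
degrees $k_\ell$ and $k_r$, so it is a constant multiple of
$w^{k_\ell}(w-1)^m$. By \eqref{eq:divide}, every $p_a$ vanishes to order at
least $m$ at $w=1$, and therefore
\[
 \sum_x\mu_a(x)\,x^i=\Big(w\frac{d}{dw}\Big)^ip_a(w)\Big|_{w=1}=0,
 \qquad 0\leq i<m.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:identify}
The integer $n=s+m-k$ is non-negative, and \eqref{eq:goal} holds with this $n$
for every $a\in P_k$ such that $\supp\mu_a\subseteq[a_{k_\ell},a_{k_r}]$.
\end{cor}
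\begin{proof}
Let $a$ be such a tuple (for instance, $e$ is one), and put
$B=N(a_{k_\ell},\ldots,a_{k_r})$. Consider the measures on the $m+1$ points
$a_{k_\ell},\ldots,a_{k_r}$ that annihilate all polynomials of degree less than
$m$. Since Vandermonde matrices have full rank, they form a one-dimensional
space. It contains $\mu_a$ by Proposition~\ref{prop:moments}, and it contains
$D^mB$ by (B2) and integration by parts. Both are non-zero, by
Corollary~\ref{cor:nonzero} and by the injectivity of $D$, respectively. Hence
\[
 D^kF(a)=D^s\mu_a=c_aD^{s+m}B\qquad\text{with }c_a\neq0.
\]
If $n$ were negative, injectivity would give $c_aB=D^{|n|}F(a)$. Then $B$ would
have integral zero, contrary to (B1). So $n\geq0$, and injectivity gives
$F(a)=c_aD^nB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
For integer tuples satisfying \eqref{eq:Pke}, the inclusion
$\supp\mu_a\subseteq[a_{k_\ell},a_{k_r}]$ is \eqref{eq:support}. By dilation it
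holds on all of $P_{k,e}$, and Corollary~\ref{cor:identify} applies.
\end{proof}

\section{The outermost knots --- The proof of Theorem~\ref{thm:wide}}
\label{sec:wide}

In view of Corollary~\ref{cor:identify}, only a bound on the supports remains
to be shown.

\begin{lem}\label{lem:outer}
Let $a\in P_k$. If $k_\ell\geq1$, then $\mu_a(a_0)=0$. If $k_\ell\geq2$, then
also $\mu_a(a_1)=0$.

Likewise, $\mu_a(a_k)=0$ if $k_r\leq k-1$, and $\mu_a(a_{k-1})=0$ if
$k_r\leq k-2$.
\end{lem}
\begin{proof}
Reflecting the real line preserves (i)--(iv) and exchanges $k_\ell$ with
$k-k_r$, so it is enough to treat the left end. The first assertion follows
from \eqref{eq:support} and dilation.

Let $k_\ell\geq2$ and suppose that $\mu_a(a_1)\neq0$. Take any $b\in P_k$ with
$b_0=a_0$, $b_1=a_1$ and $b_k\leq a_2$. Then $b$ is the first window of
$a\cup b$. Every other window starts at $a_1$ or further to the right, so by
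the first assertion its measure has no mass at $a_1$. Lemma~\ref{lem:refine}
therefore forces $\mu_b(b_1)\neq0$. With $\varepsilon=(a_2-a_1)/(a_1-a_0)$, we
conclude from \eqref{eq:affine} that
\[
 \mu_b(b_1)\neq0\qquad\text{for all }b\in P_k
 \text{ with }b_k-b_1\leq\varepsilon(b_1-b_0).
\]
For an integer $H\geq k/\varepsilon$, this applies to
\[
 u=(-H,1,2,\ldots,k)\qquad\text{and}\qquad v=(-H,0,1,\ldots,k-1),
\]
and gives $\mu_u(1)\neq0$ and $\mu_v(0)\neq0$. Inserting the point $0$ into
$u$, we obtain
\[
 \mu_u=\alpha\mu_v+\beta\mu_e
\]
for some scalars $\alpha,\beta$. Neither $\mu_u$ nor $\mu_e$ has mass at $0$,
so $\alpha=0$. But then $\mu_u(1)=\beta\mu_e(1)=0$, because $k_\ell\geq2$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
If $k_\ell\leq2$ and $k_r\geq k-2$, then Lemma~\ref{lem:outer} shows that
$\supp\mu_a\subseteq[a_{k_\ell},a_{k_r}]$ for every $a\in P_k$. Now apply
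Corollary~\ref{cor:identify}.
\end{proof}

We close by recovering the variants stated in \cite[Theorems~5.4 and~5.5]{KP}.
For $k=1$, the class $C^{k-2}$ is understood as the class of piecewise
continuous functions.

\begin{cor}[B-spline characterization]
Let $b\in P_k$.
\begin{enumerate}[(a)]
\item If $\supp F(b)$ meets both $\{b_0,b_1\}$ and $\{b_{k-1},b_k\}$, then the
 conclusion of Theorem~\ref{thm:wide} holds.
\item If $\supp F(b)$ contains $b_0$ and $b_k$ and some value of $F$ is
 non-negative, then every $F(a)$ is a non-zero multiple of
 $N(a_0,\ldots,a_k)$.
\item The conclusion of (b) also holds if $F(b)\in C^{k-2}$. The case
 $F(b)\in C^{k-1}$ does not occur.
\end{enumerate}
\end{cor}
\begin{proof}
The supports of $F(b)$ and $\mu_b$ have the same convex hull. So in (a),
Lemma~\ref{lem:outer} gives $k_\ell\leq1$ and $k_r\geq k-1$, and
Theorem~\ref{thm:wide} applies. In (b), the lemma gives $k_\ell=0$ and $k_r=k$.
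The non-negative value of $F$ is non-zero and hence has positive integral,
which forces $n=0$ in \eqref{eq:goal}.

If $F(b)\in C^{k-2}$, then $D^{k-1}F(b)$ is a compactly supported step function
by Lemma~\ref{lem:knots}. It is non-zero by Corollary~\ref{cor:nonzero}, so it
is not continuous. Its derivative $D^s\mu_b$ is a measure, whence $s=0$. Now
$n=m-k\geq0$ gives $m=k$ and $n=0$, and Theorem~\ref{thm:wide} applies.
\end{proof}

\begin{rem}
The version for real knots in the introduction of \cite{KP} follows too. Assume
that $F$ extends continuously to all real tuples $a_0<\cdots<a_k$, with
$\supp F(a)=[a_0,a_k]$. By Theorem~\ref{thm:wide}, $F(a)$ and $D^nN(a)$ are
linearly dependent for rational $a$. Both depend continuously on $a$, so they
are linearly dependent for all real $a$, and neither of them is zero.
\end{rem}

\end{document}
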